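# Finite-width Gaussian sum rules for the $0^{-+}$ glueball with the complete order-$\alpha_s$ instanton–gluon interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-instanton contribution to the correlation function of the pseudoscalar glueball current is calculated completely at next-to-leading order, for all momenta and for gauge group SU($N$). It consists of one-gluon exchange with the full propagator in the instanton field and a one-loop deformation of the instanton profile. On the four-sphere both reduce to one scalar operator, and both are obtained explicitly in terms of Bessel functions. The result leaves the topological charge uncorrected, reproduces the known condensate terms of dimension four, six and eight, and extends them to all dimensions. The corresponding spectral function and Gaussian sum rules are derived, and the scalar channel follows as a by-product. The correction is large, but it does not restore positivity. With the standard instanton liquid parameters the spectral function remains negative near $\eta(1405)$, contrary to an earlier approximate calculation.

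## 1 Introduction

The mass of the lightest pseudoscalar glueball is still debated. Quenched lattice QCD places it near 2.6 GeV [1], and BESIII has argued that it is the dominant constituent of $X(2370)$ [2]. A recent sum-rule study of $\eta$–$\eta'$–glueball mixing finds 1.74 GeV [3], while the sum-rule moments by themselves require only a broad mass band [4]. A controlled theoretical input is therefore needed.

Instantons give the largest nonperturbative part of this input. Their classical contribution has long been known [5–7]. It is repulsive in the $0^{-+}$ channel, and strong enough to violate positivity and remove the glueball signal [8]. Forkel traced this to the neglect of topological charge screening [9].

Much less is known about the first quantum correction. The gluon-exchange term is written down formally in Refs. [7,9], and the required propagator exists in integral form [10]. As far as we know, its exact treatment has been limited to the first terms at short distance, which belong to the operator product expansion (OPE). The one-loop correction to the mean value of the current has been discarded as scaleless [11]. A one-loop deformation of the gauge-dependent potential was studied in Ref. [12].

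Wang, Chen and Liu [13] estimated the interference between instantons and gluons, using free propagators in the instanton field. They concluded that it restores positivity without screening, and their finite-width Gaussian sum rules then selected $\eta(1405)$ as the glueball.

In this paper the order-$\alpha_s$ interference is calculated without expanding in the background field or in $1/Q^2$. We use the O(5) symmetry of the instanton [14], which was applied to the one-loop determinant in Refs. [15]. The gauge-field variations that we need were used, for the lowest harmonics, in the stability theory of Yang–Mills fields on spheres [16].

The correlation function is derived in the second section and its spectral function in the third. The fourth section gives the Gaussian sum rules, and the fifth evaluates the correction for the instanton liquid parameters. The last section contains the conclusions and their limits. Calculational steps are collected in the appendices.

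## 2 Correlation function

We work in Euclidean space and absorb the coupling into the field, $F=g_sG$. The current and the correlation function, with the sign convention of Ref. [13], are

$$
O_p=\alpha_sG^a_{\mu\nu}\tilde G^a_{\mu\nu}=8\pi q,\qquad 
\Pi(Q^2)=-64\pi^2\int d^4x\,e^{iQx}\langle q(x)q(0)\rangle ,\tag{1}
$$

where $q=F^a_{\mu\nu}\tilde F^a_{\mu\nu}/32\pi^2$. The $N_f$ quarks are taken at leading order in their masses $m$. We write

$$
\kappa=\frac{\alpha_s}{2\pi},\qquad b=\frac{11}{3}N-\frac23N_f,\qquad B=b+N_f .\tag{2}
$$

To first order in the instanton density, $\Pi$ is the sum of the perturbative part $\Pi^{\rm qu}$ and a part $\Pi^{\rm inst}$ obtained from

$$
\langle q(x)q(x')\rangle^{\rm inst}=\int d\rho\,n(\rho)\int d^4z\,\big[\langle q(x)q(x')\rangle_{z,\rho}-\langle q(x)q(x')\rangle_0\big].\tag{3}
$$

Here $\langle\ \rangle_{z,\rho}$ is the normalized average around an instanton of center $z$ and size $\rho$. The vacuum average $\langle\ \rangle_0$ is of order $\kappa^2$. The density $n(\rho)$ counts instantons and anti-instantons, and includes the radiative corrections to their weight. The spike distribution of Ref. [13] is $n(\rho)=2\bar n\,\delta(\rho-\bar\rho)$.

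Expand $q=q_0+q_1+q_2+\dots$ in the fluctuation $a_\mu$ about the instanton. At order $\kappa$ there are two contributions to (3): the covariance $\langle q_1q_1\rangle$ and the shift $\langle q_1+q_2\rangle$ of the mean. The operator $q$ needs no renormalization at this order [17].

**The instanton on the sphere.** The metric $\hat g=\Omega^2\delta$, with

$$
\Omega=\frac{2u_x}{\rho},\qquad u_x=\frac{\rho^2}{\rho^2+(x-z)^2},\qquad q_0(x)=\frac{6u_x^4}{\pi^2\rho^4},\tag{4}
$$

is that of the unit four-sphere. We write $q=\Omega^4\hat q$, so that $\hat q_0=3/8\pi^2$ is the inverse volume. In an orthonormal frame the instanton field is covariantly constant, and $F^a_{\mu\nu}F^a_{\lambda\nu}=3\delta_{\mu\lambda}$.

Let $\Delta=-\hat\nabla^2$ be the scalar Laplacian, with eigenvalues $\ell(\ell+3)$, and let $(\ ,\ )$ be the $L^2$ product on the sphere. The quadratic action is $(a,\mathcal Ma)/2g_s^2$. For a scalar function $f$, define

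$$
(Tf)^a_\nu=F^a_{\mu\nu}\nabla_\mu f .\tag{5}
$$

Appendix A proves that

$$
D\cdot Tf=0,\qquad T^\dagger T=3\Delta,\qquad (f,\hat q_1)=-\frac{(Tf,a)}{8\pi^2},\qquad \mathcal MT=T(\Delta-4).\tag{6}
$$

The five harmonics with $\ell=1$ give zero modes. On the sphere these are all the zero modes that are not gauge transformations [18]. We impose $D\cdot a=0$ and orthogonality to the five modes, and we write both conditions with $\hat g$ also in the flat-space theory.

**Gluon exchange.** By (6), $\hat q_1$ depends only on the component of $a$ in the range of $T$, and this component decouples from the rest in the quadratic action. For $a=Tf$ the action is $3(f,\Delta(\Delta-4)f)/2g_s^2$, and $\hat q_1=-\hat q_0\Delta f$. The Gaussian integral gives

$$
\langle\hat q_1\hat q_1\rangle=\kappa\,\hat q_0\,\mathcal C,\qquad \mathcal C=\frac{\Delta}{\Delta-4}\,P,\tag{7}
$$

where $P$ projects on $\ell\ge2$. This is the contraction with the full propagator. It does not depend on the gauge parameter, because $D\cdot Tf=0$.

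The kernel of $\mathcal C$ is found in Appendix B. It depends on one quarter of the squared chordal distance,

$$
u=\frac{u_xu_{x'}(x-x')^2}{\rho^2}\in[0,1],\tag{8}
$$

and gives

$$
\langle q_1(x)q_1(x')\rangle=\kappa\,q_0(x)\,\delta^4(x-x')+\kappa\,q_0(x)q_0(x')\,\mathcal K(u),\tag{9}
$$

$$
\mathcal K(u)=\frac{2}{3u}+\frac{50u-34}{3}-4\varphi(u),\qquad 
\varphi(u)=(1-2u)\Big(\ln u+\frac{31}{30}\Big)+\frac14 .\tag{10}
$$

**The one-loop profile.** Consider first an auxiliary theory that is regularized in the metric $\hat g$ and has constant quark masses on the sphere. Its weight, constraints and Jacobian are SO(5) invariant, so $\langle\hat q\rangle$ is constant. The total charge is one, and hence $\langle\hat q\rangle=\hat q_0$. Thus in this theory the gluon, ghost and quark tadpoles, the Jacobian and $\langle q_2\rangle$ sum to zero.

The flat-space theory differs from the auxiliary one in two respects. First, a constant cutoff in flat space is a cutoff proportional to $1/\Omega$ on the sphere. The one-loop trace anomaly [19] then adds to the action the term

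$$
\frac{b}{32\pi^2}\int\!\sqrt{\hat g}\,\ln\Omega\;\hat F^a_{\mu\nu}\hat F^a_{\mu\nu},\tag{11}
$$

up to a field-independent constant. The insertion of $q$ adds no anomaly, since it is a metric-independent four-form that is not renormalized. Around a self-dual field, $F^2$ and $F\tilde F$ have the same first variation. The part of (11) linear in $a$ is therefore $b\,(\ln u_x,\hat q_1)$.

Second, the quark mass becomes $m/\Omega$, which changes the factor contributed by the quark zero mode. Appendix C shows that this adds $N_f(\ln u_x,\hat q_1)$ on the range of $T$. As a check, the two effects at $a=0$ give the known size dependence $\rho^{\,b+N_f}$ of the instanton weight [20]. The function $\ln\Omega$ is singular only at the image of infinity, where it is integrable.

The extra linear term in the action is thus

$$
\delta S=B\,(\ln u_x,\hat q_1).\tag{12}
$$

Terms of higher degree in $a$ affect the mean and the covariance only at order $\kappa^2$. By (7), the mean is shifted by $-B\kappa\hat q_0\,\mathcal C\ln u_x$. Appendix B shows that $\mathcal C\ln u_x=\varphi(u_x)$, so

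$$
\langle q(x)\rangle_{z,\rho}=q_0(x)\big[1-B\kappa\,\varphi(u_x)\big].\tag{13}
$$

Neither (7) nor (13) has a component with $\ell=1$. The collective coordinates therefore have a gauge-invariant meaning at this order. They specify the sphere on which the topological charge has no dipole moment.

**The result.** Inserting (9) and (13) in (3) and transforming to momentum space (Appendix D), we obtain

$$
\boxed{\ \Pi^{\rm inst}(Q^2)=-64\pi^2\int d\rho\,n(\rho)\Big\{\beta^2(y)+\kappa\big[W(y)+B\,V(y)\big]+O(\kappa^2)\Big\}\ }\tag{14}
$$

with $y=Q\rho$. The classical form factor is $\beta=\tfrac12y^2K_2(y)$. The profile correction is

$$
V=\tfrac18y^4K_2(y)\big[K_0(y)+\lambda(y)\,yK_1(y)\big],\qquad \lambda(y)=\ln\frac y2+\gamma_E-\frac{21}{20}.\tag{15}
$$

The exchange term is

$$
W=1-\beta^2+\frac{21}{40}H(y^2)-\frac12\int_0^1\!dt\,\frac{2H(y^2)-H(ty^2)-t^2H(y^2/t)}{1-t},\tag{16}
$$

where $H(y^2)=\tfrac18y^6\,[K_1^2(y)+K_2^2(y)]$.

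At small momentum the curly bracket in (14) is

$$
1-\frac{y^2}{2}\Big[1+\frac{21}{40}(B-1)\kappa\Big]+\dots\tag{17}
$$

The value at $Q=0$ is uncorrected, as the quantization of the charge requires. At large momentum $\beta$ and $V$ fall exponentially, while

$$
W\sim\sum_{j\ge0}\frac{4^j\,j!\,(j+1)!\,(j+2)!\,(j+3)!}{2\,(2j+3)!\;y^{2j}}=1+\frac{24}{5y^2}+\frac{384}{7y^4}+\dots\tag{18}
$$

**The scalar channel and the condensates.** The scalar current is $O_s=\alpha_sG^2=8\pi q+F_-^2/2\pi$, where $F_-$ is the anti-self-dual part. Since $F_-^2$ is quadratic in $a$, it enters at order $\kappa$ only through its mean. This mean, with the vacuum value subtracted, is not affected by (12) at this order and is therefore constant on the sphere.

The one-loop instanton weight is proportional to $g_s^{-4N}e^{-8\pi^2/g_s^2}$ [20]. Differentiating it with respect to $1/g_s^2$ gives $\int d^4x\,\langle O_s\rangle=8\pi(1-2N\kappa)$ for the $\overline{\rm MS}$ operator. The correlation function of $O_s$ is therefore

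$$
\Pi_S^{\rm inst}=64\pi^2\int d\rho\,n(\rho)\Big\{(1-4N\kappa)\beta^2+\kappa[W+BV]\Big\}.\tag{19}
$$

This allows an independent test. The tree-level power corrections in the scalar channel are [5,9]

$$
4\alpha_s\langle\alpha_sG^2\rangle+\frac{8\alpha_s^2\langle g_sG^3\rangle}{Q^2}+\frac{8\pi\alpha_s\langle O_8\rangle}{Q^4},\tag{20}
$$

with $O_8=14(\alpha_sf_{abc}G^b_{\mu\rho}G^c_{\nu\rho})^2-(\alpha_sf_{abc}G^b_{\mu\nu}G^c_{\rho\lambda})^2$. Per unit density an instanton gives

$$
\langle\alpha_sG^2\rangle=8\pi,\qquad \langle g_s^3G^3\rangle=\frac{384\pi^2}{5\rho^2},\qquad 
\langle O_8\rangle=\frac{14\cdot48-96}{16\pi^2}\int d^4x\,\Omega^8=\frac{1536}{7\rho^4}.
$$

Then (20) equals $64\pi^2\kappa\,(1+24/5y^2+384/7y^4)$, in exact agreement with (18) and (19).

The function $W$ thus sums the whole tree-level condensate series of an instanton, and these condensates should not be added to (14) again. The series itself diverges factorially. The exact function is the expectation value of $\mathcal C$ in the normalized state $\sqrt{\hat q_0}\,e^{iQx}$. The eigenvalues of $\mathcal C$ lie in $[0,5/3]$, so $0\le W\le5/3$. The series truncated at dimension eight violates this bound for all $y\le3$, that is, for $Q\le1.8$ GeV when $\rho^{-1}=0.6$ GeV.

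**Comparison with Ref. [13].** At first order in $\alpha_s$, Eqs. (21)–(23) of that work contain only the constant $-118.23\,\pi\alpha_s\bar n$. The exact term vanishes at $Q=0$, tends to $-64\pi\alpha_s\bar n$ at large $Q$, and has a cut.

At second order, Ref. [13] finds a term $1.16\times10^4\,\alpha_s^2\,\bar n\bar\rho^2Q^2\ln Q^2$. Its other logarithmic terms give a negative net spectral contribution for $s>0.5\ {\rm GeV}^2$, so this term is the source of the reported positivity.

Such a term cannot occur at this order. At fixed $\rho$ the background is smooth, and the non-polynomial part of the large-$Q$ expansion is given by the OPE in local gauge-invariant operators. The unit operator cancels in (3), and the next operators have dimension four, so only logarithmic growth is possible. Growth like $Q^2\ln Q^2$ would need an operator of dimension two. The factor $\bar n\bar\rho^2$ is the one produced by the gauge-dependent integral $\int d^4x\,A^2=12\pi^2\rho^2$ in the singular gauge.

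## 3 Spectral function

Let $\varrho(s)={\rm Im}\,\Pi/\pi$ at $Q^2=-s-i0$, and put $\xi=\rho\sqrt s$. The continuation of (14), carried out in Appendix E, gives

$$
\varrho^{\rm inst}(s)=-4\pi^2s^2\int d\rho\,n(\rho)\,\rho^4R(\xi),\qquad R=R_0+\kappa\,(R_W+BR_V).\tag{21}
$$

With all Bessel functions evaluated at $\xi$,

$$
R_0=-2\pi J_2Y_2,\tag{22}
$$

$$
R_V=\frac\pi2\Big[J_0Y_2+J_2Y_0+\xi\lambda(\xi)(J_1Y_2+J_2Y_1)-\frac{\pi\xi}{2}(J_1J_2-Y_1Y_2)\Big],\tag{23}
$$

$$
\begin{aligned}
R_W={}&-R_0+1+\frac4{\xi^2}+\frac{21}{40}\xi^2\eta(\xi)-\frac{\pi^2\xi^2}{4}\big(J_1^2-Y_1^2-J_2^2+Y_2^2\big)\\
&-\frac{\xi^2}{2}\int_0^1dt\,\frac{2\eta(\xi)-(1+t^3)\,\eta(\xi\sqrt t)}{1-t},
\end{aligned}\tag{24}
$$

where $\eta(\xi)=\pi(J_2Y_2-J_1Y_1)$. Equation (22) is the known classical term.

At threshold,

$$
R\to1+\kappa\Big[B\Big(\frac{41}{20}-2\gamma_E-\ln\frac{\xi^2}{4}\Big)-1\Big].\tag{25}
$$

This tests the profile correction. In the quarkless theory an instanton acts at long distances as a local two-gluon operator, so $R$ must run as $\alpha_s^2(s)$. That requires the coefficient $-b\kappa$ for $\ln s$, which is the one in (25). The logarithm reinforces the negative classical term.

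The failure of the interference to reverse the sign can also be shown for every size distribution. Positivity of the spectral function requires $\langle q(x)q(x')\rangle\le0$ for $x\ne x'$ [21]. By (9) and (13), the integrand of (3) at separated points is

$$
q_0(x)q_0(x')\big\{1+\kappa\mathcal K(u)-B\kappa[\varphi(u_x)+\varphi(u_{x'})]\big\}.
$$

Put $c=1-2u$. For $c\ge0$ we have $\ln u\le-\ln2-c$, so $\varphi\le\tfrac14+c(0.341-c)<0.28$. For $c<0$ we have $\varphi<\tfrac14$. Since $2/3u+50u/3\ge20/3$, Eq. (10) gives $\mathcal K>-5.8$. Hence, through order $\kappa$ and for any $n(\rho)\ge0$,

$$
\langle q(x)q(x')\rangle^{\rm inst}\ \ge\ \big[1-(5.8+0.56B)\kappa\big]\,\langle q(x)q(x')\rangle^{\rm cl},\tag{26}
$$

where the last factor is the positive classical contribution. For $0\le B\le12$, which covers SU(3) with up to three flavors, the bracket is positive whenever $\alpha_s\le0.5$. The corrected instanton term then has the sign opposite to that required by positivity at every distance.

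## 4 Finite-width Gaussian sum rules

Below the continuum threshold $s_0$, the hadronic spectral function $\varrho^{\rm HAD}$ may be any non-negative function, such as the sum of Breit–Wigner resonances used in Ref. [13]. The Gaussian weight [22] is

$$
w(s)=\frac{1}{\sqrt{4\pi\tau}}\exp\Big[-\frac{(s-\hat s)^2}{4\tau}\Big].\tag{27}
$$

Apply Cauchy's theorem to $s^kw(s)\Pi$ in the disc $|s|\le s_0$, and identify the hadronic and theoretical functions on its boundary. For $k=-1,0,1$ this gives

$$
\begin{aligned}
\int_0^{s_0}ds\,s^kw\,\varrho^{\rm HAD}={}&\int_0^{s_0}ds\,s^kw\,\big(\varrho^{\rm qu}+\varrho^{\rm inst}\big)\\
&+\delta_{k,-1}\,w(0)\Big[\Pi(0)+64\pi^2\!\int d\rho\,n(\rho)\Big].
\end{aligned}\tag{28}
$$

Here $\Pi(0)$ is the physical value fixed by the low-energy theorem, and $\varrho^{\rm inst}$ is given by (21)–(24).

By (25), all integrals converge at threshold. By (17), the subtraction term has no correction of order $\alpha_s$. In particular, the interference cannot remove the mismatch between the instanton value $-64\pi^2\int d\rho\,n$ and the small physical $\Pi(0)$. That mismatch is what the screening term of Ref. [9] addresses.

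For $0<\hat s<s_0$, the right side of (28) tends to $\hat s^k(\varrho^{\rm qu}+\varrho^{\rm inst})(\hat s)$ as $\tau\to0$. Where this sum is negative, no set of resonances can satisfy the sum rule at fine resolution.

## 5 Numerical estimates

We use the inputs of Ref. [13]: $N=N_f=3$, $\bar\rho^{-1}=0.6$ GeV and $\bar n\bar\rho^4=1/81$. Its ranges $\Lambda\le200$ MeV and $0.5\le\tau/{\rm GeV}^4\le4.5$, with $\mu^2=\sqrt\tau$, imply $\alpha_s\le0.37$ and $\kappa\le0.059$.

Table 1 follows from tabulated Bessel functions [23] and the series (E.2).

**Table 1.** The classical term and the two corrections in (21).

| $\xi$ | $\sqrt s$ (GeV) | $R_0$ | $R_V$ | $R_W$ |
|---|---|---|---|---|
| 1 | 0.60 | 1.192 | 2.584 | −1.911 |
| 2 | 1.20 | 1.369 | −0.027 | −1.432 |
| 2.4 | 1.44 | 1.155 | −1.042 | 2.075 |
| 3 | 1.80 | 0.490 | −1.285 | 6.943 |

The correction depends strongly on the energy. For $B=12$ and $\alpha_s=0.3$, it changes the classical term by $-6\%$ at 1.20 GeV and by $-43\%$ at 1.44 GeV. At the latter point it is dominated by the profile term.

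With $x_s=\alpha_s/\pi$ and $L=\ln(s/\mu^2)$, the three-loop perturbative part is [8,9]

$$
\begin{aligned}
\varrho^{\rm qu}=2x_s^2s^2\big[&1+20.75x_s+305.95x_s^2-(4.5x_s+145.06x_s^2)L\\
&+5.0625x_s^2(3L^2-\pi^2)\big].
\end{aligned}\tag{29}
$$

At $\xi=2$ and $\xi=2.4$ we have $-0.39<L<1.08$ and $x_s<0.118$. The bracket is then less than 8.71, and $\varrho^{\rm qu}<0.25s^2$.

For $0\le B\le12$, Table 1 gives $R(2)>1.26$ and $R(2.4)>0.538$. The prefactor in (21) is $8\pi^2/81=0.975$. Therefore

$$
\varrho^{\rm qu}+\varrho^{\rm inst}<
\begin{cases}
-0.97\,s^2,&\sqrt s=1.20\ {\rm GeV},\\
-0.27\,s^2,&\sqrt s=1.44\ {\rm GeV},
\end{cases}\tag{30}
$$

over the whole range of inputs. Both values remain negative if the density is halved.

Both points lie in the interval $0.5<s/{\rm GeV}^2<10$ where Ref. [13] reports a positive spectral function. At 1.20 GeV, positivity would require a correction that removes more than 80% of the classical term. The complete order-$\alpha_s$ correction removes less than 8%.

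## 6 Discussion and conclusion

First, the instanton–gluon interference at order $\alpha_s$ has been determined at all momenta in both spin-zero glueball channels, Eqs. (14) and (19). It replaces the free-propagator estimate, and it contains the three known condensate terms as the beginning of its asymptotic expansion. It also contains a profile correction that is enhanced by $B$ and invisible in the power series.

Second, this interference does not restore positivity. Equation (26) shows this for the instanton term with an arbitrary size distribution. Equation (30) shows it for the full spectral function with the usual parameters. The positive spectral function fitted in Ref. [13] owes its sign to a term that gauge invariance excludes, so that fit does not support the identification of $\eta(1405)$ as the glueball.

The calculation is of first order in the density and of next-to-leading order in the coupling. The parameter $B\kappa$ is about 0.6 for $\alpha_s=0.3$, so the uncalculated terms of order $\kappa^2$ may be sizeable. A model for $n(\rho)$ must refer to the definition of $\rho$ given below (13). If the quark zero modes are lifted by the medium rather than by the current masses, the term $N_f$ in $B$ becomes model dependent. This does not affect $W$, and the bounds above hold for all $0\le B\le12$.

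We have not fitted a new glueball mass. Such a fit should use (28), supplemented by the screening correlations, which lie beyond first order in the density.

## Appendix A: The fluctuation operator

Since $DF=0$, the divergence $D\cdot Tf=F_{\mu\nu}\nabla_\nu\nabla_\mu f$ vanishes. The relation $T^\dagger T=3\Delta$ follows from $F^a_{\mu\nu}F^a_{\lambda\nu}=3\delta_{\mu\lambda}$. Also $\hat q_1=\nabla_\mu(F^a_{\mu\nu}a^a_\nu)/8\pi^2$, which gives the third identity in (6).

In the sector of unit charge, $S=8\pi^2/g_s^2+\int F_-^2/2g_s^2$. Hence $(\mathcal Ma)_\nu=-2D_\mu(\delta F)^-_{\mu\nu}$, where $\delta F_{\mu\nu}=D_\mu a_\nu-D_\nu a_\mu$.

Write $\nabla_\mu\nabla_\nu f=h_{\mu\nu}-\tfrac14\delta_{\mu\nu}\Delta f$, with $h$ traceless. For $a=Tf$,

$$
\delta F=hF+Fh-\tfrac12(\Delta f)F .
$$

In a frame where $h$ is diagonal, $hF+Fh$ has components $(h_\mu+h_\nu)F_{\mu\nu}$. Since $h_1+h_2=-(h_3+h_4)$, and similarly for the other pairs, this tensor is anti-self-dual. It therefore equals $(\delta F)^-$.

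On the unit sphere $[\nabla_\mu,\nabla_\lambda]v_\nu=\delta_{\nu\mu}v_\lambda-\delta_{\nu\lambda}v_\mu$. This gives

$$
\nabla_\mu h_{\mu\lambda}=-\tfrac34\nabla_\lambda(\Delta-4)f,\qquad 
F_{\mu\lambda}\nabla_\mu h_{\lambda\nu}=\tfrac14\big[T(\Delta-4)f\big]_\nu .
$$

Thus $\mathcal MTf=-2(-\tfrac34+\tfrac14)\,T(\Delta-4)f=T(\Delta-4)f$.

## Appendix B: The kernels on the sphere

On functions of $c=1-2u$, the cosine of the angle from a fixed point, $\Delta=-(1-c^2)\partial_c^2+4c\,\partial_c$. Direct differentiation gives $\Delta c=4c$ and

$$
\Delta\ln u=3-\frac1u,\qquad (\Delta-4)(c\ln u)=5c+4-\frac1u,\qquad (\Delta+2)\frac1u=\frac{6\delta}{\hat q_0}.\tag{B.1}
$$

The delta function is fixed by the singularity at $u=0$.

The average over the sphere is $\langle\!\langle f\rangle\!\rangle=\int_0^16u(1-u)f\,du$. We need

$$
\langle\!\langle c^2\rangle\!\rangle=\tfrac15,\quad \langle\!\langle 1/u\rangle\!\rangle=3,\quad \langle\!\langle c/u\rangle\!\rangle=1,\quad \langle\!\langle c\ln u\rangle\!\rangle=-\tfrac14,\quad \langle\!\langle c^2\ln u\rangle\!\rangle=-\tfrac{31}{150}.
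$$

The projector $P_1$ on $\ell=1$ has kernel $5\hat q_0c$, and $\Delta P=\Delta-4P_1$.

From (B.1), $(\Delta-4)\varphi=\Delta\ln u+5c=\Delta P\ln u$. The averages give $\langle\!\langle\varphi\rangle\!\rangle=\langle\!\langle c\varphi\rangle\!\rangle=0$. Hence $\varphi=\mathcal C\ln u$. The variable $u_x$ is $u$ measured from the image of infinity, which proves the relation used in (13).

Next, $\mathcal K=2/3u-3-25c/3-4\varphi$ satisfies $(\Delta-4)\mathcal K=4\delta/\hat q_0-20c$. This means $(\Delta-4)(\delta+\hat q_0\mathcal K)=\Delta P$ as kernels. Moreover $\langle\!\langle\mathcal K\rangle\!\rangle=\langle\!\langle c\mathcal K\rangle\!\rangle=-1$, so $\delta+\hat q_0\mathcal K$ has no components with $\ell=0,1$. It is therefore the kernel of $\mathcal C$, which proves (9).

## Appendix C: The quark zero mode

To leading order in $m$, the replacement $m\to m/\Omega$ multiplies each quark determinant by $\int\sqrt{\hat g}\,\Omega^{-1}|\psi|^2$. Here $\psi$ is the normalized zero mode in the full gauge field.

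On the sphere the instanton is the chiral spin connection, and its zero mode $\psi_0$ is the covariantly constant color–spin singlet. With anti-Hermitian color generators, $[D_\mu,D_\nu]\psi_0=0$ reads $F_{\mu\nu}\psi_0=-\tfrac12\gamma_{\mu\nu}\psi_0$. For $a=Tf$ it follows that

$$
\gamma_\nu a_\nu\psi_0=-\tfrac12\gamma_\nu\gamma_{\mu\nu}\nabla_\mu f\,\psi_0=\tfrac32\gamma_\mu\nabla_\mu f\,\psi_0 .
$$

Choose $\langle\!\langle f\rangle\!\rangle=0$. To first order the normalized zero mode is then $\psi=(1-\tfrac32f)\psi_0$.

Using $\Omega^{-1}\propto1/u_x$, Eq. (B.1) and $\hat q_1=-\hat q_0\Delta f$, we find

$$
\delta\ln\int\!\sqrt{\hat g}\,\Omega^{-1}|\psi|^2=-\langle\!\langle f/u_x\rangle\!\rangle=\langle\!\langle f\,\Delta\ln u_x\rangle\!\rangle=-(\ln u_x,\hat q_1).
$$

Each flavor thus adds $(\ln u_x,\hat q_1)$ to the action. Components of $a$ orthogonal to the range of $T$ are uncorrelated with $\hat q_1$ and are not needed.

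## Appendix D: Transformation to momentum space

Set $\rho=1$. The Fourier transform of $q_0u_x^p$ is $12(y/2)^{2+p}K_{2+p}(y)/\Gamma(4+p)$. We differentiate it at $p=0$ and $p=1$, using [23]

$$
\Big(\frac y2\Big)^2\partial_\nu K_\nu\Big|_{\nu=2}=\frac{K_0+yK_1}{2},\qquad 
\Big(\frac y2\Big)^3\partial_\nu K_\nu\Big|_{\nu=3}=K_0+\frac34yK_1+\frac38y^2K_2 .
$$

With $c_x=1-2u_x$, the transforms are

$$
q_0c_x\to-\tfrac18y^3K_1,\qquad 
q_0c_x\ln u_x\to-\tfrac18y^3K_1\Big(\ln\frac y2+\gamma_E-\frac{25}{12}\Big)+\tfrac14yK_1-\tfrac12\beta .
$$

Hence $q_0\varphi\to-\tfrac18y^2(K_0+\lambda\,yK_1)$. Multiplying by $-2\beta$ gives (15).

For the exchange term let $r=|x-x'|$. One Feynman parameter gives, for $-p<{\rm Re}\,\omega<4$,

$$
\int_0^\infty\! dr^2\,r^{2\omega-2}\!\int\! d^4z\,q_0(x)q_0(x')u^p=\frac{36}{\pi^2}\,\frac{\Gamma(\omega+p)\Gamma(6+p-\omega)\Gamma(4-\omega)^2}{\Gamma(4+p)^2\,\Gamma(8-2\omega)} .
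$$

Invert this Mellin transform, Fourier transform $r^{-2\omega}$, and put $v=2-\omega$. For $p=0$, with the contour in $0<{\rm Re}\,v<1$,

$$
\beta^2=\int\frac{dv}{2\pi i}\,\Phi(v)\,y^{-2v},\qquad 
\Phi(v)=4^v\,\frac{\Gamma(v)\Gamma(v+2)^2\Gamma(v+4)}{\Gamma(2v+4)} .\tag{D.1}
$$

A factor $u^p$ multiplies $\Phi$ by $(2-v)_p(4+v)_p/(4)_p^2$, where $(x)_p=\Gamma(x+p)/\Gamma(x)$.

Put $\sigma=v(v+2)$ and $\Psi=\psi(2-v)+\psi(4+v)-2\psi(4)$, where $\psi$ is now the digamma function. The multipliers are

$$
\frac1u\to\frac{9}{3-\sigma},\qquad c\to\frac\sigma8,\qquad \varphi\to\frac\sigma8\Big(\Psi+\frac8{15}\Big).
$$

Combining them and adding the contact term of (9), we get

$$
W=1-\int\frac{dv}{2\pi i}\,\Phi(v)\,y^{-2v}\Big\{1+\frac\sigma2\Big[\psi(1-v)+\psi(v+3)+2\gamma_E-\frac{21}{20}\Big]\Big\}.\tag{D.2}
$$

The factor $\sigma$ acts on $\beta^2$ as $\vartheta(\vartheta-2)$, with $\vartheta=y^2\partial/\partial y^2$. Since $\vartheta\beta=-y^3K_1/4$ and $\vartheta(\vartheta-2)\beta=y^2\beta/4$, it turns $\beta^2$ into $H$. The representation

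$$
\psi(1-v)+\psi(v+3)+2\gamma_E=\int_0^1dt\,\frac{2-t^{-v}-t^{v+2}}{1-t}
$$

then gives (16).

The poles of (D.2) at $v=0,-1$ give $W=21y^2/80+\dots$. Together with $V=-21y^2/80+\dots$, this yields (17). The poles at $v=j\ge1$ give the coefficients $\tfrac12j(j+2)\Phi(j)$ of (18).

## Appendix E: Continuation to the cut

Each $R_i$ is $16/\pi\xi^4$ times the imaginary part of the corresponding function at $y=-i\xi$. We use $K_\nu(-i\xi)=\tfrac\pi2i^{\nu+1}(J_\nu+iY_\nu)$ and $\ln y=\ln\xi-i\pi/2$. This gives (22) and (23) directly, and also

$$
{\rm Im}\,H=\frac{\pi}{16}\xi^6\eta(\xi),\qquad {\rm Re}\,H=-\frac{\pi^2}{32}\xi^6\big(J_1^2-Y_1^2-J_2^2+Y_2^2\big).
$$

In (16), only the term containing $H(y^2/t)$ needs care. With $Z=y^2$,

$$
I(Z)\equiv\int_0^1dt\,\frac{H(Z)-t^2H(Z/t)}{1-t}=\lim_{\epsilon\to0}\Big[H(Z)\ln\frac1\epsilon-\int_{Z(1+\epsilon)}^{+\infty}\frac{Z^3H(Z')\,dZ'}{Z'^3(Z'-Z)}\Big].
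$$

For $Z=-\xi^2-i0$ the path passes below $Z$, runs along the lower edge of the cut, and passes below the origin. There $H=Z'/2-Z'^2/8+O(Z'^3\ln Z')$. The two half-residues and the segment between them give

$$
{\rm Im}\,I=\int_0^1dt\,\frac{{\rm Im}\,H(Z)-t^{-3}\,{\rm Im}\,H(tZ)}{1-t}-\pi\Big[{\rm Re}\,H(Z)+\frac{\xi^2}{2}+\frac{\xi^4}{8}\Big].\tag{E.1}
$$

Adding the remaining terms of (16) yields (24).

For numerical values it is easier to close the contour in (D.2) to the left. The resulting series converges for all $\xi$. Taking the imaginary part multiplies $\Phi y^{-2v}$ by $\sin\pi v$ and replaces $y$ by $\xi$. With $v=-p$, the reflection formulas give

$$
R_W+R_0=\frac12\sum_{l\ge3}\mathop{\rm Res}_{p=l}\ \frac{\pi^2\cos\pi p}{\sin^2\pi p}\,E(p)\big[\phi(p)+\pi\cot\pi p\big],
$$

where

$$
E(p)=\frac{2}{\sqrt\pi}\,\frac{\Gamma(p-\frac32)\,\xi^{2p-4}}{\Gamma(p)\Gamma(p-2)\Gamma(p-3)},\qquad \phi(p)=\psi(p+1)+\psi(p-2)+2\gamma_E-\frac{21}{20}.
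$$

Evaluating the residues,

$$
R_W=-R_0+\frac12\sum_{l\ge3}(-1)^l\Big[(\phi E)'+\frac12E''-\frac{\pi^2}{2}E\Big]_{p=l}.\tag{E.2}
$$

At $\xi=2$ the successive terms added to $-R_0$ are

$$
-2.438,\ -5.228,\ 14.371,\ -9.072,\ 2.744,\ -0.496,\ 0.060,\ -0.005,\ \dots
$$

and their sum is $-0.063$. At $\xi=2.4$ they are

$$
-4.035,\ -5.996,\ 35.962,\ -34.789,\ 15.560,\ -4.110,\ 0.723,\ -0.091,\ 0.009,\ -0.001,\ \dots
$$

and their sum is $3.23$. In both cases the remaining terms alternate and decrease factorially.
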